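# A short elementary proof of the Andruskiewitsch–Fantino theorem on unmixed conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi\in\mathbb S_{kn}$ be a product of $n$ disjoint $k$-cycles and let $\rho$ be an irreducible representation of its centralizer. Andruskiewitsch and Fantino proved that the associated Nichols algebra is infinite-dimensional unless $\rho$ belongs to an explicit list of characters, and that the braiding is negative for those characters. We prove this theorem in full, directly from the definition of a Nichols algebra. The proof uses no root systems, Weyl groupoids, PBW bases or classification theorems.

## 1. The theorem

We work over $\mathbb C$. Let $G=\mathbb S_{kn}$ act on $\mathbb Z/k\times\{1,\dots,n\}$, viewed as $n$ rows of length $k$. Let $A_i$ be the $k$-cycle $(j,i)\mapsto(j+1,i)$ on row $i$, and let $\mathcal C$ be the conjugacy class of $\pi=A_1\cdots A_n$. The centralizer of $\pi$ is
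$$H=\langle A_1,\dots,A_n\rangle\rtimes\mathbb S_n,$$
where $\mathbb S_n$ permutes the rows.

Let $\rho$ be an irreducible representation of $H$. The associated Yetter–Drinfeld module is
$$M=\operatorname{Ind}_H^G\rho=\bigoplus_{s\in\mathcal C}M_s,\qquad gM_s=M_{gsg^{-1}},$$
where $M_\pi$ affords $\rho$. Its braiding is $c(x\otimes y)=sy\otimes x$ for $x\in M_s$. Its Nichols algebra is
$$\mathfrak B(\mathcal C,\rho)=\bigoplus_{N\ge0}M^{\otimes N}/\ker\mathfrak S_N,$$
where the quantum symmetrizer $\mathfrak S_N$ is the sum of the standard braid lifts of all permutations of the $N$ factors [AS, Ro].

If $\deg\rho=1$, the centralizer of $s\in\mathcal C$ acts on the line $M_s$ by a character $\rho_s$, given by $\rho_{g\pi g^{-1}}(t)=\rho(g^{-1}tg)$. The braiding is called *negative* if
$$\rho_s(s)=-1\quad\text{and}\quad\rho_s(t)\rho_t(s)=1\qquad\text{for all commuting }s,t\in\mathcal C.$$

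**Theorem** (Andruskiewitsch–Fantino). *If*
$$\deg\rho=1,\qquad\rho(\pi)=-1,\qquad\rho(A_1)^4=1,\tag{$*$}$$
*then the braiding is negative. Otherwise $\dim\mathfrak B(\mathcal C,\rho)=\infty$.*

This statement contains every case of [AF, Theorem 1]. In the notation of that paper, the one-dimensional representations of $H$ are $\chi_{c,\dots,c}\otimes\mu$ with $0\le c<k$. Here $\mu$ is the trivial or sign character of $\mathbb S_n$, and each $A_i$ acts by $\omega^c$, for a fixed primitive $k$-th root of unity $\omega$. Condition $(*)$ therefore reads as follows.

- **(A)** For $k$ odd, it never holds.
- **(B)** For $k=2$, it holds exactly when $n$ is odd and $\rho=\chi_{(n)}\otimes\mu$, where $\chi_{(n)}$ sends each $A_i$ to $-1$.
- **(C)(i)** For $k=2r>2$ and $n=1$, it holds exactly when $\rho(\pi)=-1$.
- **(C)(ii)** For $k=2r>2$ and $n>1$, it holds exactly when $\rho(\pi)=-1$ and $\rho=\chi_{c,\dots,c}\otimes\mu$, where either $c=r$, or $r$ is even and $c\in\{r/2,3r/2\}$.

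## 2. Previous work and what is new

**Known proofs.** Andruskiewitsch and Zhang [AZ] proved that finite dimension forces $\rho(\pi)=-1$, and settled the case $k=n=2$. They used Heckenberger's theorem on braidings of Cartan type [H1].

The proof of the full theorem in [AF] also uses Heckenberger's work on the classification of arithmetic root systems [H2], the description of the irreducible representations of $H$, and lower bounds on character degrees of $\mathbb S_n$. For $k=2$ it needs explicit matrix computations when $n=3,4,5$. For $k>2$, negativity takes an induction on cycle types and several pages of congruences.

Later work obtains stronger conclusions about dimension with deeper tools.

- Andruskiewitsch, Fantino and Zhang [AFZ] treat arbitrary cycle types using non-abelian subracks. They quote part (B) of the theorem.
- Andruskiewitsch, Fantino, Graña and Vendramin [AFGV] show that, among unmixed classes with $kn\ge5$, only the type $(2^3)$ could give finite dimension. Their type D criterion is quick to apply, but it rests on the Weyl groupoid theory of [HS], and classes not of type D need separate arguments. The later criteria of types C, F and $\Omega$ also rest on structure or classification theorems; see [AC].
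- Andruskiewitsch, Angiono, Heckenberger, Lentner, Reiher and Vendramin [A+] recently completed the proof that every nonzero Yetter–Drinfeld module over $\mathbb S_N$, $N\ge6$, has an infinite-dimensional Nichols algebra. They use [AFGV], reduction to characteristic 3, and the Heckenberger–Vendramin classification.

These dimension results do not give the negativity assertion. We neither use nor reprove them.

**What is new.** Our contribution is the proof, which makes three simplifications.

1. One lemma, proved by computing two shuffle coefficients, replaces every use of [H1] and [H2].
2. No representation of $H$ is constructed or listed. We show that a transposition of two rows must act by a scalar, which forces $\deg\rho=1$.
3. Negativity follows for all $k$ and $n$ at once from one computation on an orbit of two commuting permutations.

**Borrowed ideas.** The use of diagonal braided subspaces goes back to Graña [G], and the small diagrams in Section 4 already occur in [AZ, AF]. The lemma is an instance of the principle, familiar from Kharchenko's PBW theory [K], that a root with self-braiding $1$ has infinite height; see [AA] for a rank two example. Connected diagrams and braided commutators are also studied in [WWZZ]. The factor $N!$ below arises as in the classical computation of shuffle powers of a Lyndon word [Ra]. None of these results is assumed.

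## 3. A shuffle lemma

Let $x_1,\dots,x_m\in M$, $m\ge1$, be linearly independent vectors with $c(x_i\otimes x_j)=q_{ij}\,x_j\otimes x_i$, where $q_{ij}\in\mathbb C^\times$. Their *graph* has vertices $1,\dots,m$, with distinct $i,j$ joined when $q_{ij}q_{ji}\ne1$. Put
$$Q=\prod_{i,j=1}^m q_{ij}.$$

**Lemma.** *If the graph is connected and $Q=1$, then $\dim\mathfrak B(\mathcal C,\rho)=\infty$.*

*Proof.* Write tensor products of the $x_i$ as words. The quantum shuffle product $u*v$ of two words is the weighted sum of all their interleavings, with a factor $q_{ij}$ each time a letter $x_j$ of $v$ is placed before a letter $x_i$ of $u$. This product is associative, and the definitions give
$$x_{i_1}*\cdots*x_{i_N}=\mathfrak S_N(x_{i_1}\cdots x_{i_N}).$$
It therefore suffices to find a homogeneous, non-nilpotent element of positive degree in the algebra generated by the $x_i$ under $*$.

By connectedness, we may number the vertices so that each $j>1$ is joined to a smaller vertex. Define
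$$z_1=x_1,\qquad z_j=z_{j-1}*x_j-\Big(\prod_{i<j}q_{ij}\Big)\,x_j*z_{j-1}.$$
Each word occurring in $z_j$ contains each of $x_1,\dots,x_j$ exactly once. Write $[w]z$ for the coefficient of a word $w$ in $z$. If $uv$ is an ordering of $x_1,\dots,x_{j-1}$, then
$$[u\,x_j\,v]\,z_j=\big([uv]\,z_{j-1}\big)\Big(\prod_{x_i\in v}q_{ij}\Big)\Big(1-\prod_{x_i\in u}q_{ij}q_{ji}\Big).$$

The last factor vanishes when $u$ is empty. By induction, every word occurring in $z_j$ begins with $x_1$. On the other hand, take any word $uv$ occurring in $z_{j-1}$, with $u$ its shortest prefix containing a neighbour of $j$. Then the last factor is nonzero. By induction, $z_j\ne0$.

Let $z=z_m$, and choose a word $w$ with $[w]z\ne0$. Suppose that an interleaving of $N$ words occurring in $z$ equals the concatenation $w^N$. All $N$ words begin with $x_1$, and the first $m$ positions of $w^N$ contain $x_1$ only once. Hence these positions are filled by a single one of the words, which must be $w$.

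Repeating this argument, all $N$ words equal $w$, and the interleaving permutes them as whole blocks. There are $N!$ such interleavings, and each exchange of two blocks contributes $Q=1$. Thus
$$[w^N]\,z^{*N}=N!\,\big([w]z\big)^N\ne0\qquad\text{for all }N\ge1.\qquad\square$$

## 4. Finite dimension implies $(*)$

Assume that $\dim\mathfrak B(\mathcal C,\rho)<\infty$. By Schur's lemma, $\rho(\pi)$ is a scalar $\lambda$.

Given an abelian subgroup $\Gamma\le G$, a *weight vector* is a common eigenvector of $\Gamma$ lying in some $M_s$ with $s\in\Gamma\cap\mathcal C$. Each such $M_s$ has a basis of weight vectors. For weight vectors $x\in M_s$ and $y$, define
$$sy=q(x,y)\,y,\qquad p(x,y)=q(x,y)\,q(y,x).$$
Then $c(x\otimes y)=q(x,y)\,y\otimes x$ and $q(x,x)=\lambda$. By the Lemma, no linearly independent list of weight vectors has both a connected graph and $Q=1$.

### Step 1. We have $\rho(\pi)=-1$.

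Let $g\in G$ be the involution $(j,i)\mapsto(-j,i)$. Conjugation by $g$ inverts each $A_i$ and fixes $\mathbb S_n$ pointwise. Whenever it inverts every element of $\Gamma$, the element $g$ sends weight vectors to weight vectors, and
$$q(gx,y)=q(x,gy)=q(x,y)^{-1}.\tag{1}$$
In particular, the lists $(x,gx)$ and $(x,y,gx,gy)$ then have $Q=1$.

Take $\Gamma=\langle\pi\rangle$ and $0\ne x\in M_\pi$. If $\lambda=1$, the single vector $x$ contradicts the Lemma. If $\lambda^2\ne1$, then $\pi\ne\pi^{-1}$, so $x$ and $gx\in M_{\pi^{-1}}$ are independent. They are joined, since $p(x,gx)=\lambda^{-2}$, and this again contradicts the Lemma.

Hence $\lambda=-1$, and so $k$ is even. If $n=1$, then $H=\langle\pi\rangle$ and $(*)$ follows. From now on let $n\ge2$, and let $B\in\mathbb S_n$ exchange rows 1 and 2.

### Step 2. If $k>2$, then $\rho(B)$ is scalar and $\rho(A_1)^4=1$.

Let $t$ be either $\pi B$ or $\pi A_1^{-2}=A_1^{-1}A_2\cdots A_n$. Since $k$ is even, both have all cycles of length $k$, so $t\in\mathcal C$. The group $\Gamma=\langle\pi,t\rangle$ is abelian and is inverted by $g$. The elements $\pi,t,\pi^{-1},t^{-1}$ are distinct, because $k>2$ and $n\ge2$.

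For any weight vectors $x\in M_\pi$ and $y\in M_t$, the list $(x,y,gx,gy)$ is therefore independent and has $Q=1$. If $p(x,y)\ne1$, then consecutive members of the list are joined, by (1), which contradicts the Lemma. Hence
$$p(x,y)=1.\tag{2}$$

Take $t=\pi B$ and fix $y$. By (2), the eigenvalue of $t$ on every weight vector $x\in M_\pi$ is the inverse of the eigenvalue of $\pi$ on $y$. So $\rho(t)=-\rho(B)$ is scalar.

Take $t=\pi A_1^{-2}$. Let $f$ be the involution that acts as $g$ on row 1 and fixes the other rows. Conjugation by $f$ exchanges $\pi$ and $t$, so the eigenvalue of $\pi$ on $y=fx$ equals that of $t$ on $x$. Now (2) gives $\rho(t)^2=1$, that is, $\rho(A_1)^4=1$.

### Step 3. If $k=2$, the same conclusions hold.

Here $A_1^2=1$, so only $\rho(B)$ needs an argument. The elements $A_1A_2$, $A_1A_2B$, $B$ are the three double transpositions of the four points in rows 1 and 2. Choose a 3-cycle $h$ on these points that conjugates each of the three to the next. Then
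$$t_i=h^i\pi h^{-i}\qquad(i\in\mathbb Z/3)$$
are distinct commuting involutions, with $t_0=\pi$ and $t_1=\pi B$.

Let $\Gamma=\langle t_0,t_1,t_2\rangle$. All values of $p$ are $\pm1$, and $\lambda=-1$. Hence an independent list of weight vectors has
$$Q=(-1)^{\#\text{vertices}+\#\text{edges}}.$$
By the Lemma, its graph cannot be a cycle.

For a weight vector $x\in M_\pi$, write $t_1x=\alpha_xx$ and $t_2x=\beta_xx$, with $\alpha_x,\beta_x\in\{\pm1\}$. Since $t_jh^i=h^it_{j-i}$, each $h^ix\in M_{t_i}$ is a weight vector. For weight vectors $x,y\in M_\pi$ we get
$$p(h^ix,h^iy)=1,\qquad p(h^ix,h^{i+1}y)=\alpha_x\beta_y.$$

If $\alpha_x\ne\beta_x$, the graph of $(x,hx,h^2x)$ is a triangle. So $\alpha_x=\beta_x$ for every $x$. If now $\alpha_x\ne\alpha_y$, the six vectors
$$x,\quad hy,\quad h^2x,\quad y,\quad hx,\quad h^2y$$
are independent, and their graph is a hexagon in this cyclic order. So $\alpha_x$ does not depend on $x$. Thus $\rho(t_1)=-\rho(B)$ is scalar.

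### Step 4. We have $\deg\rho=1$.

The conjugates of $B$ in $\mathbb S_n$ generate $\mathbb S_n$, so $\rho(\mathbb S_n)$ consists of scalars. The $A_i$ commute with one another, so $\rho(H)$ is abelian. Since $\rho$ is irreducible, $\deg\rho=1$. This proves $(*)$. $\square$

## 5. Condition $(*)$ implies negativity

Assume $(*)$, and put $\zeta=\rho(A_1)=\dots=\rho(A_n)$. Then $\zeta^k=\zeta^4=1$ and $\zeta^n=-1$. Let $\varepsilon_\ell\in\{\pm1\}$ be the value of $\rho$ on the $\ell$-cycles of $\mathbb S_n$, with $\varepsilon_1=1$. Clearly $\rho_s(s)=\rho(\pi)=-1$ for all $s\in\mathcal C$.

Let $s,t\in\mathcal C$ commute, and let $O$ be an orbit of $\langle s,t\rangle$ on the $kn$ points. Write $s_O,t_O$ for the restrictions of $s,t$ to $O$, extended by the identity. Both have order $k$ and commute with $s$ and $t$.

The group $\langle s_O\rangle\cap\langle t_O\rangle$ has the same index $\ell$ in both cyclic groups, so it is generated by $s_O^\ell$ and also by $t_O^\ell$. Hence there are integers $a,b$ with
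$$t_O^\ell=s_O^{\ell a},\qquad s_O^\ell=t_O^{\ell b},\qquad\text{and so}\qquad\ell ab\equiv\ell\pmod k.\tag{3}$$
The abelian group $\langle s_O,t_O\rangle$ has order $k\ell$. It acts faithfully and transitively on $O$, hence regularly, so $|O|=k\ell$.

To compute $\rho_s(t_O)$, conjugate so that $s=\pi$. Then $O$ is a union of $\ell$ rows, indexed by a set $I$, and $t_O$ permutes them cyclically. Thus
$$t_O=\Big(\prod_{i\in I}A_i^{d_i}\Big)\sigma$$
for an $\ell$-cycle $\sigma$ on $I$. Taking the $\ell$-th power gives $t_O^\ell=s_O^{\sum d_i}$, so $\sum d_i\equiv\ell a\pmod k$. Put $\eta=\zeta^\ell$. We obtain
$$\rho_s(t_O)=\varepsilon_\ell\,\eta^a,\qquad\text{and by symmetry}\qquad\rho_t(s_O)=\varepsilon_\ell\,\eta^b.$$

We claim that $\eta^{a+b}=\eta^2$. This is clear if $\eta=1$. Otherwise $\eta$ has order 2 or 4, and $\eta^{ab}=\eta$ by (3), so $a$ and $b$ are odd. Then $4$ divides $(a-1)(b-1)$, and $\eta^{a+b}=\eta^{ab+1}=\eta^2$.

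Therefore $\rho_s(t_O)\,\rho_t(s_O)=\zeta^{2|O|/k}$. Multiplying over all orbits gives
$$\rho_s(t)\,\rho_t(s)=\zeta^{2n}=1.$$
The braiding is negative, and the Theorem is proved. $\square$
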